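\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\textit{opt}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calP}{{\cal P}}
\newcommand{\mycase}[1]{\medskip\noindent\underline{Case #1}:\ }

\title{Beating the Fixed and Greedy Strategies\\ in Dynamic Frequency Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online frequency allocation when calls both arrive and depart.
The cells of a network form a graph. Each call receives a frequency on
arrival and keeps it until it ends, and simultaneous calls in the same cell
or in adjacent cells need different frequencies. The cost is the number of
frequencies used.

For hexagonal networks, the standard model of cellular systems, the best
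known competitive ratio has been $3$. It is attained by splitting the
spectrum among the cells in advance, and also by the greedy algorithm.
For paths, the optimal ratio was known to lie between $11/7$ and $5/3$.

We break the barrier of $3$, giving a deterministic $26/9$-competitive
algorithm for hexagonal networks. Behind this is a general phenomenon: the
greedy guarantee can be beaten on \emph{every} graph of bounded degree. One
consequence is that, for every fixed number $r$ of input and output switches,
a Clos network can be wide-sense nonblocking with $(2-\varepsilon_r)n+O_r(1)$
middle switches, where $\varepsilon_r>0$. For paths we improve both bounds, to
$8/5$ and $48/29$. For bipartite graphs we show that the optimal ratio is
exactly $2$, even on trees of maximum degree $4$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

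\paragraph{Dynamic frequency allocation.}
A wireless network is given as a graph $G$, possibly infinite, whose vertices
are cells and whose edges indicate interference. Requests arrive at the
vertices, stay active for some time, and depart. An online algorithm knows
$G$, but it knows nothing about future arrivals or departures. It gives each
arriving request a frequency that no active request at the same vertex or at
a neighbor holds. This frequency cannot be changed later.

Let $\opt$ be the least number of frequencies with which the sequence can be
served offline under the same rules. An algorithm is \emph{$R$-competitive}
if it uses at most $R\cdot\opt+\lambda$ frequencies, where $\lambda$ does not
depend on the sequence. Thus all ratios in this paper are asymptotic. All
algorithms are deterministic.

\paragraph{Fixed and greedy allocation.}
There are two elementary strategies. \emph{Fixed allocation} colors $G$ with
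$\xi$ colors and gives each color class its own pool of frequencies. It is
$\xi$-competitive. The \emph{greedy algorithm} assigns the lowest available
frequency. It is $\kappa$-competitive if no vertex has more than $\kappa$
pairwise non-adjacent neighbors.

The networks of most interest are the \emph{hexagonal graphs}, that is, the
induced subgraphs of the triangular lattice. For them $\xi=\kappa=3$. Their
competitive analysis goes back to Janssen, Krizanc, Narayanan and
Shende~\cite{JKNS}, who proved a lower bound of $2$ for algorithms that do not
reassign frequencies. Chan~\emph{et al.}~\cite{Greedy} showed that the ratio
of the greedy algorithm is exactly $3$. To our knowledge, no ratio below $3$
has been obtained. It was therefore open whether reacting to the traffic has
any worst-case advantage over dividing the spectrum in advance.

For paths, Chan~\emph{et al.}~\cite{Linear} gave a $5/3$-competitive
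algorithm and a lower bound of $14/9$. Chrobak and Sgall~\cite{CS} raised the
lower bound to $11/7$. Chrobak, Je\.z and Sgall~\cite{CJS} point out how
little is understood about the dynamic problem, and name it as a main
direction for further work.

\paragraph{Our contribution.}
We prove the following results.
\begin{itemize}
\item Hexagonal graphs admit a $26/9$-competitive algorithm, where
$26/9\approx2.889$ (Theorem~\ref{thm:hex}). So neither elementary strategy is
optimal in the standard cellular model.

\item On every graph of maximum degree $\Delta$, and for every $\kappa\ge2$ as
above, the ratio $\kappa-(\Delta+1)^{-(\Delta+1)}$ can be achieved
(Theorem~\ref{thm:general}). This gives the bound for Clos networks stated in
the abstract (Corollary~\ref{cor:clos}).

\item The optimal ratio for paths is between $8/5$ and $48/29\approx1.655$
(Theorems~\ref{thm:pathub} and~\ref{thm:pathlb}). So neither of the earlier
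bounds is tight.

\item The optimal ratio for bipartite graphs is exactly $2$, and this holds
already for trees of maximum degree $4$ (Theorem~\ref{thm:tree}). So fixed
allocation, unlike the greedy guarantee, can be unbeatable in bounded degree.
\end{itemize}

Departures are hard to deal with because the adversary can erase any reuse of
frequencies that the algorithm has arranged. Our algorithms therefore maintain
only \emph{upper} bounds on the number of frequencies held by small groups of
vertices. No departure can violate such a bound. We call these bounds
\emph{caps}. The main idea is to arrange the caps in a hierarchy, so that a
cap is tight only at a vertex that has enough free frequencies to respect it.

\paragraph{Other related work.}
In the \emph{incremental} problem, requests never depart. There the ratio
$4/3$ is optimal for paths~\cite{Linear,CS}. Chrobak, Je\.z and
Sgall~\cite{CJS} placed the ratio for bipartite graphs between $1.428$ and
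$1.433$, and Chan~\emph{et al.}~\cite{CCYZ} obtained a ratio below $2$ for
hexagonal graphs. Models in which active requests may change frequency are
studied in~\cite{JKNS,CFL}.

Dynamic allocation on the line graph of $K_{r,r}$ is the routing problem for a
three-stage Clos network with $r$ input switches and $r$ output switches, each
carrying at most $n$ calls. The frequencies are the middle switches. With
$2n-1$ of them, every routing rule succeeds~\cite{Clos}. The network is called
\emph{wide-sense nonblocking} if some rule always succeeds.
Bene\v{s}~\cite{Benes} showed that $\lfloor3n/2\rfloor$ middle switches are
enough for $r=2$. Haxell, Rasala, Wilfong and Winkler~\cite{HRWW} obtained a
linear saving for $r\le3$, and proved that the relative saving must vanish as
$r$ grows. We know of no earlier linear saving that holds for every fixed $r$.

Steering a request toward frequencies already held at distance two is an idea
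that appears in~\cite{Benes,Linear}. The hierarchy of caps is what we add to
it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Frequencies are positive integers. At a given moment, $L_v$ is the set of
frequencies held at vertex $v$, and $\ell_v=|L_v|$ is the \emph{load} of $v$.
For a vertex set $S$, let $L(S)=\bigcup_{v\in S}L_v$ and
$\ell(S)=\sum_{v\in S}\ell_v$. The set of neighbors of $v$ is $N(v)$.

We use two lower bounds on the optimum. The first is $\omega$, the largest
load that any clique has had so far. For the second, suppose that no
neighborhood contains an independent set of size greater than $\kappa$. In any
solution, a frequency is either held at $u$ and at none of its neighbors, or
is not held at $u$ and is held at no more than $\kappa$ neighbors. Hence, at
all times and for all $u$,
\begin{equation}\label{eq:star}
\opt\;\ge\;\ell_u+\ell(N(u))/\kappa .
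\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Competitive Cap Systems}

All our algorithms have the same form. They keep a non-decreasing
\emph{estimate} $\tau\le\opt$, which is updated to account for each arriving
request before that request is served. For a fixed positive integer $m$, let
$t$ be $\tau$ rounded up to a multiple of $m$. The current \emph{palette} is
$U=\{1,\dots,Rt\}$.

A \emph{cap} is an inequality $|\Phi|\le at$, where $a>0$ is a constant and
$\Phi$ is built from finitely many sets $L_v$ by unions and intersections. We
choose $m$ so that $Rm$ and all the numbers $am$ are integers. A cap is
\emph{tight} if it holds with equality. Assigning one frequency increases
$|\Phi|$ by at most one, so it can violate only tight caps. In particular, a
tight cap on $|L(S)|$ with $v\in S$ survives an assignment at $v$ exactly when
the assigned frequency is already in $L(S)$.

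A frequency $f\in U$ is \emph{admissible} for a request at $v$ if
$f\notin L_v\cup L(N(v))$ and all caps hold after $f$ is added to $L_v$. We
call a system of caps \emph{$R$-competitive} if an arriving request has an
admissible frequency whenever all caps hold and all held frequencies are in
$U$.

\begin{lemma}\label{lem:caps}
An $R$-competitive cap system yields an online algorithm that uses at most
$R\tau+Rm\le R\cdot\opt+Rm$ frequencies.
\end{lemma}

\begin{proof}
Give each request its lowest admissible frequency. Initially all caps hold. A
departure can only shrink each set $\Phi$. An increase of $t$ relaxes the caps
and enlarges the palette. By induction, the caps always hold and every
frequency used so far is in $U$. Finally, $t\le\tau+m$.
\end{proof}

In the next three sections, loads and sets refer to the moment after $t$ has
been updated and before the new request receives its frequency.

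%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Upper Bound for Graphs of Bounded Degree}

Let $G$ have maximum degree at most $\Delta\ge2$, and let $\kappa\ge2$ bound
the independence number of each neighborhood.

\paragraph{Intuitions.}
Take a palette slightly smaller than $\kappa t$. A vertex can run out of
frequencies only if its own load is very small and its neighbors hold almost
$\kappa t$ distinct frequencies. So we would like to cap $|L(N(u))|$ a little
below $\kappa t$ for all $u$. By (\ref{eq:star}), a vertex of load $x$ has
roughly $x$ or more free frequencies to choose from, so a heavy vertex can
respect these caps. A very light vertex may have no such choice.

The remedy is to cap every subset of every neighborhood, with stricter caps on
smaller subsets. A set can then be tight only if each of its members
contributes a substantial load. Light vertices belong to no tight set, and
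heavy vertices have room to choose.

\paragraph{Construction.}
Let $\tau$ be the largest value so far, over all $u$, of the right-hand side
of (\ref{eq:star}). Put $m=(\Delta+1)^{\Delta+1}$ and
\[
\eta_k=t/(\Delta+1)^k\qquad(0\le k\le\Delta+1).
\]
The palette has size $|U|=\kappa t-\eta_{\Delta+1}$. The caps are
\begin{equation}\label{eq:gencap}
|L(S)|\;\le\;\kappa t-\eta_{|S|}
\qquad\text{for all vertices $u$ and all $S\subseteq N(u)$.}
\end{equation}
We say that $S$ is tight if its cap is tight.

\begin{lemma}\label{lem:chain}
If $S$ is tight and $w\in S$, then $\ell_w\ge\Delta\eta_{|S|}$. The tight
subsets of any one neighborhood form a chain under inclusion.
\end{lemma}

\begin{proof}
Let $k=|S|$. The cap on $S\setminus\{w\}$ gives
$\ell_w\ge|L(S)|-|L(S\setminus\{w\})|\ge\eta_{k-1}-\eta_k=\Delta\eta_k$.

Now let $S,S'\subseteq N(u)$ be tight, with $|S|\le|S'|$. If some $w$ were in
$S\setminus S'$, we would have
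\[
\ell(N(u))\;\ge\;|L(S')|+\ell_w\;\ge\;\kappa t-\eta_{|S'|}+\Delta\eta_{|S|}
\;>\;\kappa t .
\]
This contradicts the choice of $\tau$.
\end{proof}

Consider a request at $v$. Let $x=\ell_v$ and $B=L_v\cup L(N(v))$. The choice
of $\tau$ gives $\ell(N(v))\le\kappa(t-x-1)$. From this inequality and from
the cap on $N(v)$, respectively, we get
\begin{equation}\label{eq:blocked}
|B|\le\kappa t-x-2\qquad\text{and}\qquad|B|\le\kappa t+x-\eta_\Delta .
\end{equation}

\mycase{1} No tight set contains $v$. Averaging the two bounds gives
$|B|<\kappa t-\eta_\Delta/2\le|U|$. Any frequency in $U\setminus B$ is
admissible.

\mycase{2} Some tight set contains $v$. For each $u\in N(v)$ such that $N(u)$
has a tight subset containing $v$, let $S_u$ be the smallest such subset. By
Lemma~\ref{lem:chain}, a frequency in $L(S_u)$ respects all the caps on
subsets of $N(u)$. By the same lemma,
\[
|U\setminus L(S_u)|=\eta_{|S_u|}-\eta_{\Delta+1}\le x/\Delta-\eta_{\Delta+1}.
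\]
There is at least one such $u$, and there are at most $\Delta$. Together they
exclude at most $x-\eta_{\Delta+1}$ frequencies. With the first bound in
(\ref{eq:blocked}), at most $\kappa t-\eta_{\Delta+1}-2<|U|$ frequencies are
excluded in all. So an admissible frequency exists.

\medskip
Lemma~\ref{lem:caps} now gives the following theorem.

\begin{theorem}\label{thm:general}
Let $\Delta,\kappa\ge2$. On graphs of maximum degree at most $\Delta$ in which
no vertex has more than $\kappa$ pairwise non-adjacent neighbors, dynamic
frequency allocation has a
$\bigl(\kappa-(\Delta+1)^{-(\Delta+1)}\bigr)$-competitive algorithm.
\end{theorem}

The line graph of $K_{r,r}$ has $\Delta=2r-2$ and $\kappa=2$. For a vertex
$u=(i,j)$, the quantity $2\ell_u+\ell(N(u))$ is the number of calls at input
switch $i$ plus the number at output switch $j$. So $\tau\le n$, and the bound
$R\tau+Rm$ of Lemma~\ref{lem:caps} applies.

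\begin{corollary}\label{cor:clos}
For every $r\ge2$, the Clos network with $r$ input and $r$ output switches,
each carrying at most $n$ calls, is wide-sense nonblocking with
$\bigl(2-(2r-1)^{-(2r-1)}\bigr)n+O_r(1)$ middle switches.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Upper Bound for Hexagonal Graphs}

Theorem~\ref{thm:general} already gives a ratio below $3$ for hexagonal
graphs, but only by $7^{-7}$. In this section we use the geometry to gain
$1/9$. We may assume that $G$ is the whole triangular lattice.

\paragraph{Intuitions.}
Two levels of caps are enough. The cap on a full neighborhood keeps some
frequencies available for its center. It is hard to respect only when two
adjacent vertices are both nearly empty and both nearly blocked. Each of them
then has three heavy, pairwise non-adjacent neighbors that hold almost disjoint
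sets. A stricter cap on such triples rules this out. The two triples point in
opposite directions, so it suffices to cap the triples of one orientation.

\paragraph{Construction.}
Let $\tau=\omega$ and $m=36$. In this section, all loads and cardinalities are
measured in units of $t/36$. Thus every clique has load at most $36$. Let
$e_1,\dots,e_6$ be the six lattice directions in cyclic order, with indices
taken modulo $6$. We call $N(u)$ the \emph{ring} of $u$, and
$Y(u)=\{u+e_1,u+e_3,u+e_5\}$ the \emph{tripod} of $u$. The palette has size
$104$. For every $u$, the caps are
\[
|L(N(u))|\le102\qquad\text{and}\qquad|L(Y(u))|\le87 .
\]
This system is invariant under rotation by $120^\circ$, which shifts all
indices by two.

Consider a request at $v$. Write $u_i=v+e_i$, $y_i=\ell_{u_i}$, $x=\ell_v$ and
$s=36-x$. Since $\omega$ accounts for the new request,
\begin{equation}\label{eq:tri}
y_i+y_{i+1}<s\qquad\text{for all }i .
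\end{equation}
The vertex $v$ lies in the ring of every $u_i$, and in the tripod of $u_i$
exactly when $i$ is even. We sort the neighbors into three types, and define
for each a set $D_i$ of size $d_i$.
\begin{itemize}
\item $u_i$ is \emph{tripod-tight} if $i$ is even and the cap on $Y(u_i)$ is
tight. Then $D_i=U\setminus L(Y(u_i))$ and $d_i=17$.
\item Otherwise, $u_i$ is \emph{ring-tight} if the cap on $N(u_i)$ is tight.
Then $D_i=U\setminus L(N(u_i))$ and $d_i=2$.
\item Otherwise, $u_i$ is \emph{loose}. Then $D_i=L_{u_i}$ and $d_i=y_i$.
\end{itemize}
We always have
$L_{u_i}\subseteq U\setminus L(N(u_i))\subseteq U\setminus L(Y(u_i))$.
Hence every frequency of $U$ outside $L_v\cup D_1\cup\dots\cup D_6$ is
admissible. Let $E$ be the size of this union. We must show that $E<104$.

\begin{lemma}\label{lem:hexloads}
{\rm(a)} If $u_i$ is tripod-tight, then $x\ge15$ and $y_{i-1}+y_{i+1}\le14$.

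{\rm(b)} If $i$ is odd and $u_i$ is ring-tight, then
$y_{i-1}+y_{i+1}\le57+x$.
\end{lemma}

\begin{proof}
Let $p=u_i+e_{i-1}$ and $q=u_i+e_{i+1}$. Then $p$ is adjacent to $u_{i-1}$ and
$q$ is adjacent to $u_{i+1}$. Putting $y=y_{i-1}+y_{i+1}$, we get
$\ell_p+\ell_q\le72-y$.

In (a), $i$ is even, so $Y(u_i)=\{v,p,q\}$. Thus $87\le x+72-y$, that is,
$y\le x-15$. In particular $x\ge15$. By (\ref{eq:tri}) we also have
$y\le72-2x$. Therefore $3y\le2(x-15)+(72-2x)=42$.

In (b), $i$ is odd, so $N(u_i)=Y(u_i)\cup\{v,p,q\}$. The cap on $Y(u_i)$ gives
$102\le87+x+72-y$.
\end{proof}

\mycase{1} All neighbors are loose. If $x<2$, the cap on $N(v)$ gives
$E\le x+102<104$. If $x\ge2$, then (\ref{eq:tri}) gives
$E<x+3s=108-2x\le104$.

\mycase{2} Some neighbor is tripod-tight. We use
Lemma~\ref{lem:hexloads}(a).

Suppose that $u_2,u_4,u_6$ are all tripod-tight. By rotation, assume that
$y_5$ is the largest of $y_1,y_3,y_5$. Then $y_1,y_3\le7$, so $d_1,d_3\le7$.
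Also $x+d_5\le38$. Hence $E\le38+2\cdot7+3\cdot17=103$.

Otherwise, by rotation, $u_2$ is tripod-tight and $u_6$ is not. Then
$d_i\le y_i+2$ for $i=1,3,5,6$. Also $d_4\le21$, because $y_4<s\le21$. Hence
\[
E\le(x+y_5+y_6)+(y_1+y_3)+8+d_2+d_4\le36+14+8+17+21=96 .
\]

\mycase{3} No neighbor is tripod-tight, and $\mu\ge1$ neighbors are
ring-tight. By (\ref{eq:tri}), $E<x+3s+2\mu=108-2x+2\mu$. So we may assume
that $x<2+\mu\le8$.

Two consecutive neighbors $u_i,u_{i+1}$ cannot both be ring-tight. If they
were, then $y_{i+1}\le d_{i+1}=2$. The ring of $u_i$ consists of $v$,
$u_{i+1}$ and two pairs of adjacent vertices, so its load would be at most
$x+2+72<102$.

If two opposite neighbors are ring-tight, then the other four are loose, and
$E\le x+4+2s\le76$. We may therefore assume that the indices of all ring-tight
neighbors have the same parity. In particular $\mu\le3$ and $x<5$.

\mycase{3.1} These indices are even. The vertices $u_1,u_3,u_5$ are loose and
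form $Y(v)$, so
\begin{equation}\label{eq:even}
E\le x+87+d_2+d_4+d_6 .
\end{equation}
If $\mu=3$, this is less than $98$. Otherwise, by rotation, $u_2$ is
ring-tight and $u_6$ is loose.

If $u_4$ is ring-tight, then (\ref{eq:even}) reads $E\le x+91+y_6$. We also
have
\[
E\le x+4+y_3+(y_5+y_6)+y_1\le x+4+3s-y_6=112-2x-y_6 .
\]
Adding the two bounds gives $2E\le203$.

If $u_4$ is loose, let $h=\max(y_4,y_6)$. Then (\ref{eq:even}) gives
$E\le x+89+2h$. We also have
\[
E\le x+2+(y_3+y_4)+(y_6+y_1)+y_5\le x+2+3s-h=110-2x-h .
\]
Adding the first bound to twice the second gives $3E\le309$.

\mycase{3.2} These indices are odd. We use Lemma~\ref{lem:hexloads}(b). If
$\mu=3$, its three instances sum to $y_2+y_4+y_6\le\frac32(57+x)$. Since
$x<5$, we get $E\le91.5+2.5x<104$.

Otherwise, by rotation, $u_1$ is ring-tight and $u_5$ is loose. Then
\[
E\le x+2+(y_2+y_6)+(y_4+y_5)+d_3\le95+x+d_3 .
\]
If $u_3$ is ring-tight, this is less than $102$. If $u_3$ is loose, then
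$d_3=y_3$, and we also have
\[
E\le x+2+(y_2+y_3)+(y_5+y_6)+y_4\le x+2+3s-y_3=110-2x-y_3 .
\]
Adding the last two bounds gives $2E\le205$.

\medskip
Thus $E<104$ in every case. Since $104/36=26/9$, Lemma~\ref{lem:caps} gives
our main bound.

\begin{theorem}\label{thm:hex}
There is an online algorithm for dynamic frequency allocation on hexagonal
graphs that uses at most $\frac{26}{9}\,\omega+104$ frequencies. In
particular, it is $26/9$-competitive.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Upper Bound for Paths}

We identify the vertices of the path with the integers, and write
$X_j=L_{j-1}\cup L_{j+1}$.

\paragraph{Intuitions.}
The ratio $5/3$ of~\cite{Linear} corresponds to the caps $|X_j|\le4t/3$. With a
smaller palette these caps must be lowered, and then the two caps that involve
a vertex can conflict. A cap on $X_{j-1}\cup X_{j+1}$ prevents the conflict.
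This second cap can in turn be violated by a vertex whose neighbors leave it
almost no choice. A third cap, this time on an intersection, prevents that,
and no further caps are needed.

\paragraph{Construction.}
Let $\tau=\omega$ and $m=29$, and measure everything in units of $t/29$. The
palette has size $48$. For every $j$, the caps are
\[
|X_j|\le38,\qquad|X_j\cup X_{j+2}|\le47,\qquad|X_j\cap X_{j+3}|\le34 .
\]
In terms of the complements $F_j=U\setminus X_j$, they read
\[
\text{(P)}\ \ |F_j|\ge10,\qquad
\text{(T)}\ \ |F_j\cap F_{j+2}|\ge1,\qquad
\text{(C)}\ \ |F_j\cup F_{j+3}|\ge14 .
\]
Note that $L_j\subseteq F_j$. The system is invariant under translation and
reflection.

Consider a request at vertex $0$, and let $x=\ell_0$. Then $x<29$ and
$\ell_{-1},\ell_1<29-x$. In particular $|X_0|<58-2x$. Assigning $f$ removes it
from $F_{-1}$ and $F_1$, and changes no other $F_j$. Call $F_j$ \emph{narrow}
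if $|F_j|\le14$. Only narrow sets can occur in a tight cap of type (P) or (C).

\mycase{1} $|F_{-1}|=|F_1|=10$. By (T), $|F_{-1}\cup F_1|\le19$, so
$|X_{-1}\cap X_1|\ge29>x$. Take $f\in(X_{-1}\cap X_1)\setminus L_0$. It is held
at both $-2$ and $2$, so it is not held at $-1$ or $1$. Assigning it changes no
$F_j$.

\mycase{2} Case 1 does not hold, and one of $F_{-1},F_1$ is narrow. By
reflection, we may assume that $F_1$ is narrow and $|F_{-1}|>10$. We look for
$f$ in $L_2\setminus L_0=X_1\setminus L_0$, a set of size at least $34-x$.

Such an $f$ is not held at $1$. Assigning it changes neither $F_1$ nor
$F_{-1}\cap F_1$. It does not change $F_{-1}\cup F_2$ either, because
$f\in L_2\subseteq F_2$. The cap (P) on $F_{-1}$ is not tight. So it is enough
to avoid three sets:
\begin{itemize}
\item $L_{-1}$, of size less than $29-x$;
\item $F_{-3}\cap F_{-1}$, if its cap is tight, in which case its size is $1$;
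\item $F_{-1}\setminus F_{-4}$, if the cap on $F_{-4}\cup F_{-1}$ is tight, in
which case its size is at most $14-10=4$.
\end{itemize}
Their total size is less than $34-x$, so an admissible $f$ exists.

\mycase{3} Neither $F_{-1}$ nor $F_1$ is narrow. Only the three caps (T) on
$F_{-3}\cap F_{-1}$, $F_{-1}\cap F_1$ and $F_1\cap F_3$ can be violated. Let
$D$ be the union of those of the three sets whose caps are tight. Each of them
has size $1$. It is enough to show that $x+|X_0\cup D|<48$.

Suppose that none of the three caps is tight. We use $|X_0|\le38$ if $x<10$,
and $|X_0|<58-2x$ if $x\ge10$.

Suppose next that the cap on $F_{-1}\cap F_1$ is tight. Then
$\ell_{-2}+x+\ell_2\ge47$, so $|X_0|\le58-\ell_{-2}-\ell_2\le11+x$. Hence
$x+|X_0|\le\min(11+2x,\,58-x)<43$, while $|D|\le3$.

In the remaining case we may assume, by reflection, that the cap on
$F_1\cap F_3$ is tight and the cap on $F_{-1}\cap F_1$ is not. A frequency in
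$X_0\cap F_3$ is held neither at $0$ nor at $2$, so it lies in
$F_1\cap F_3\subseteq D$. Therefore $|X_0\cup D|\le|X_0\cap X_3|+2$. We use
$|X_0\cap X_3|\le34$ if $x<12$, and $|X_0|<58-2x$ if $x\ge12$.

\medskip
An admissible frequency exists in all cases, and Lemma~\ref{lem:caps} applies.

\begin{theorem}\label{thm:pathub}
There is a $48/29$-competitive algorithm for dynamic frequency allocation on
paths.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds}

Both lower bounds force a vertex to hold frequencies from a set $M$ of our
choice. To do this, we first force its neighbors to hold disjoint parts of the
complement of $M$, and then send many requests to the vertex. Offline, these
neighbors can share their frequencies, so the optimum stays small. Each level
of the recursion forces a little more.

Fix an integer $W$, and let $[W]=\{1,\dots,W\}$. Suppose that an algorithm uses
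at most $n$ frequencies on every sequence with $\opt\le W$. After renaming the
frequencies in order of first use, it uses only $U=\{1,\dots,n\}$ on these
sequences.

We describe the adversary by \emph{scripts}. A script issues requests and
\emph{thins} vertices. Thinning a vertex to $a$ means that all but $a$ of its
requests depart, and the remaining ones are the \emph{survivors}. We verify
that $\opt\le W$ for \emph{every} choice of survivors. The algorithm is then
confined to $U$ throughout, and we are free to choose the survivors according
to their frequencies.

\paragraph{Trees.}
Let $d,g\ge1$ be integers, let $W=2dg$, and suppose that $|U|=2W-3g$. Consider
the complete rooted tree of depth $d$ in which each internal vertex has three
children.

For $0\le k\le d$ we define a script $\calT_k(v)$. It is run when $v$, its
descendants and its parent are empty. It leaves $kg$ requests at $v$ and none
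at the descendants. The script $\calT_0(v)$ does nothing. The script
$\calT_{k+1}(v)$ runs $\calT_k$ at each child of $v$, issues $W-kg$ requests at
$v$, thins $v$ to $(k+1)g$, and empties the children. The thinning is possible
because $(2k+1)g\le W$.

\begin{lemma}\label{lem:tree}
{\rm(a)} For any run of $\calT_k(v)$ and any $T\subseteq[W]$ of size $kg$, some
offline assignment within $[W]$ gives the set $T$ to the survivors at $v$.

{\rm(b)} For any $M\subseteq U$ with $|M|\ge W-(k+1)g$, the script
$\calT_k(v)$ can be played so that it ends with $L_v\subseteq M$.
\end{lemma}

\begin{proof}
Both claims are trivial for $k=0$. We pass from $k$ to $k+1$.

(a) Choose $P\subseteq[W]\setminus T$ of size $kg$. By induction, give $P$ to
the survivors at each of the three children. Give $[W]\setminus P$ to the
requests at $v$, with the survivors receiving $T$.

(b) We may assume that $|M|=W-(k+2)g$, so that $|U\setminus M|=W+(k-1)g$. We
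make the children hold pairwise disjoint subsets of $U\setminus M$, each of
size $kg$, one child after another. Induction applies each time, since even for
the third child $W-(k+1)g$ frequencies of $U\setminus M$ remain.

Now only $W-(2k+1)g$ frequencies outside $M$ are available to $v$. So at least
$(k+1)g$ of its $W-kg$ requests receive frequencies in $M$. We take the
survivors among these.
\end{proof}

Apply the lemma at the root, with $k=d$ and $|M|=(d-1)g$. It places $dg$
distinct frequencies in $M$, which is impossible. So every algorithm uses more
than $2W-3g=(2-\frac3{2d})W$ frequencies on some sequence with $\opt\le W$.
Letting $g$ grow absorbs any additive constant, even one that depends on the
tree. Since $d$ is arbitrary and fixed allocation has ratio $2$, we have proved
the following.

\begin{theorem}\label{thm:tree}
The optimal competitive ratio of dynamic frequency allocation on bipartite
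graphs is exactly $2$. No smaller ratio is possible even on trees of maximum
degree $4$.
\end{theorem}

\paragraph{Paths.}
On a path, the recursion has to reuse the vertices it has already worked on.
Let $d,g\ge1$ be integers, let $W=5dg$, and suppose that $|U|=(8d-2)g$.

For $0\le k\le2d$ we define a script $\calP_k(j)$. It is run when all vertices
$i\le j$ are empty and vertex $j+1$ has a load $a$ with $(k-1)g\le a\le2dg$. It
leaves $kg$ requests at $j$ and none to the left of $j$. The script
$\calP_0(j)$ does nothing. For $k\ge1$, put $k'=\max(k-2,0)$. The script
$\calP_k(j)$ has four steps.
\begin{enumerate}
\item Run $\calP_{k'}(j)$.
\item Run $\calP_{k-1}(j-1)$. Its condition holds because $\ell_j=k'g$.
\item Empty $j$, and then issue $W-a$ requests at $j$.
\item Thin $j$ to $kg$, and empty $j-1$.
\end{enumerate}
The thinning is possible because $kg+a\le W$. The script touches only the
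vertices $j-k+1,\dots,j$.

\begin{lemma}\label{lem:path}
{\rm(a)} Suppose that the requests at $j+1$ have the offline frequencies
$P\subseteq[W]$. For any run of $\calP_k(j)$ and any
$T\subseteq[W]\setminus P$ of size $kg$, some offline assignment within $[W]$
extends this one and gives $T$ to the survivors at $j$.

{\rm(b)} For any $M\subseteq U\setminus L_{j+1}$ of size $(3d-1)g$, the script
$\calP_k(j)$ can be played so that it ends with $L_j\subseteq M$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial.

(a) In Step 1, give the survivors any $k'g$ frequencies outside $P$. In Step 2,
give the survivors $(k-1)g$ frequencies from $P$. This is allowed because
$|P|=a\ge(k-1)g$ and vertex $j$ uses no frequency of $P$. In Step 3, use
$[W]\setminus P$, with the final survivors receiving $T$.

(b) The set $Q=U\setminus(M\cup L_{j+1})$ has size $(5d-1)g-a\ge(3d-1)g$. Fix
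$M'\subseteq Q$ of size $(3d-1)g$. Play Step 1 so that $L_j\subseteq M$. Then
$M'$ is disjoint from $L_j$, so we can play Step 2 so that
$L_{j-1}\subseteq M'$.

In Step 3, the frequencies outside $M$ that are available to $j$ are those of
$Q\setminus L_{j-1}$. There are $(5d-1)g-a-(k-1)g=W-a-kg$ of them. So at least
$kg$ requests receive frequencies in $M$, and we take the survivors among
these.
\end{proof}

We now use this lemma to make two vertices at distance four hold very different
sets. The finish, in which two vertices at distance two are thinned to disjoint
sets, follows the earlier lower bounds~\cite{Linear,CS}.

Issue $W$ requests at vertex $4$ and $W$ requests at vertex $1$. We have
$|L_1\cap L_4|\ge2W-|U|>2dg$, so we can thin vertex $1$ to $2dg$ frequencies of
$L_4$. Let $M$ consist of the $(3d-2)g$ frequencies of $U\setminus L_4$,
together with $g$ frequencies of $L_4\setminus L_1$. Play $\calP_{2d}(0)$ for
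this $M$. Afterwards
\[
|L_0\setminus L_4|\ge(2d-1)g .
\]

Next, empty vertex $1$, raise the load of vertex $0$ to $W$, and issue $W$
requests at vertex $2$. Since
$|L_0\setminus L_2|+|L_2\setminus L_4|\ge(2d-1)g$, there is an $i\in\{1,3\}$
with
\[
|L_{i-1}\cup L_{i+1}|\ge W+(d-\tfrac12)g\ge2s,\qquad\text{where }s=(3d-1)g .
\]
Both of these sets have size $W\ge s$. So we can thin $i-1$ and $i+1$ to
disjoint sets of size $s$. Finally, issue $W-s$ requests at $i$. The vertices
$i-1,i,i+1$ now hold $W+s=(8d-1)g>|U|$ distinct frequencies, a contradiction.

It remains to check that $\opt\le W$, for either $i$ and for any choice of
survivors. Give $[W]$ to the first batches at vertices $4$ and $1$. Serve
$\calP_{2d}(0)$ by Lemma~\ref{lem:path}(a), and give the later requests at
vertex $0$ the rest of $[W]$. Give $[W]$ to vertex $2$ in such a way that its
survivors have the same frequencies as the survivors at the other neighbor of
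$i$. This leaves $W-s$ frequencies for vertex $i$.

So on a path with $2d+4$ vertices, every algorithm uses more than
$(\frac85-\frac2{5d})W$ frequencies on some sequence with $\opt\le W$. We let
$g$ grow, and then $d$.

\begin{theorem}\label{thm:pathlb}
No algorithm for dynamic frequency allocation on paths has a competitive ratio
smaller than $8/5$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Comments}

We have shown that online allocation can outperform fixed allocation on
hexagonal networks, even against an adversary that controls the departures. On
bipartite graphs in general it cannot. We have not determined the optimal ratio
for hexagonal graphs, which lies in $[2,26/9]$, or for paths, where it lies in
$[8/5,48/29]$. In both cases, further levels of caps may lower the upper bound.

Two other questions seem natural. The first is whether the saving in
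Theorem~\ref{thm:general} can be made polynomial in $1/\Delta$. This would be
of particular interest for Clos networks. The second concerns bipartite graphs
of maximum degree $3$. They lie between paths, where fixed allocation can be
beaten, and trees of degree $4$, where it cannot, and we do not know which of
the two they resemble.

\end{document}
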